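\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EFoo}{\ensuremath{\mathrm{EF}^1_1}}

\title{Best-of-Both-Worlds Allocations for Chores Beyond Additive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible chores to $n$ agents with monotone cost functions. For additive costs there is always a lottery that is envy-free in expectation (ex-ante EF) and whose outcomes are all envy-free up to one item (ex-post EF1). Each guarantee is achievable on its own for all monotone costs. We show that together they are not, already for three agents, four chores and submodular costs.
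Our main result is that no constant number of items repairs this. For supermodular costs, and for subadditive costs, ex-ante EF can force ex-post envy that survives the removal of any $\Omega(\sqrt{n/\log n})$ chores. This is tight up to a logarithmic factor whenever $n$ is a prime power.
In contrast, a constant suffices once the comparison may change both bundles. For every $n$ and all monotone costs, there is an ex-ante EF lottery in which every envy disappears after removing one chore from the envious agent's bundle and adding one chore to the other bundle. Both positive results also hold for goods.
\end{abstract}

\section{Introduction}

Fair allocation asks how to partition a set $M$ of $m$ indivisible items among a set $N$ of $n$ agents who evaluate them differently. When the items are chores, agent $i$ has a cost function $c_i$ and prefers cheaper bundles. An allocation $\bX=(X_1,\ldots,X_n)$ is \emph{envy-free} (EF) if $c_i(X_i)\le c_i(X_j)$ for all $i,j$. One chore and two agents already make this impossible, and there are two standard remedies. The first tolerates a little envy: an allocation is \emph{envy-free up to one item} (EF1) if each envy disappears once the envious agent drops a chore. EF1 allocations exist for all monotone preferences, for goods~\cite{LMMS} and for chores~\cite{BSV}. The second is randomization: assigning the bundles of any partition uniformly at random is envy-free in expectation.

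\paragraph{Best of Both Worlds.}
Aziz, Freeman, Shah and Vaish~\cite{AFSV} showed that for additive goods, and for additive chores, one need not choose between the remedies: some lottery is \emph{ex-ante} EF and \emph{ex-post} EF1. Since neither remedy needs additivity, a basic question is whether their combination does. For subadditive goods, Feldman, Mauras, Narayan and Ponitka~\cite{FMNP} obtain ex-post EF1 at the price of a factor $2$ in the ex-ante guarantee. To our knowledge, for general monotone preferences it was not known whether exact ex-ante EF conflicts with ex-post EF1, nor whether it is compatible with envy-freeness up to any constant number of items.

\paragraph{Beyond Additive Costs.}
Our starting point is the work of Wu, Zhang and Zhou~\cite{WZZ}, who proved that weighted EF1 allocations exist for additive chores. They closed with three directions: Pareto optimality, mixtures of goods and chores, and non-additive costs. The first was settled by Mahara~\cite{Mahara}, and the second by Lin, Liu, Tao and Zhou~\cite{LLTZ} (see also~\cite{Teh}). We take up the third. With unequal weights, a short example shows that weighted envy cannot be bounded by any number of items (Example~\ref{ex:weights}). With equal weights EF1 is available, and what remains is whether it can be achieved without favouring anyone in advance. This is the best-of-both-worlds question.

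\subsection{Our Contribution}

We answer this question for chores. The first result shows that the theorem of~\cite{AFSV} fails under arbitrarily small departures from additivity.

\smallskip\noindent
{\bf Result 1} (Theorem~\ref{thm:ef1}){\bf.}
{\em For every $n\ge3$ there is an instance with $n+1$ chores and submodular costs in which no lottery is ex-ante EF and ex-post EF1. For supermodular costs, ex-post EF1 rules out even approximate ex-ante EF, for every factor below $n-1$.}
\smallskip

One might expect EF2, or EF$k$ for a larger constant $k$, to restore existence. Our main result shows that $k$ must grow polynomially with the number of agents, and identifies the exponent.

\smallskip\noindent
{\bf Result 2} (Theorems~\ref{thm:lower} and~\ref{thm:upper}){\bf.}
{\em For supermodular costs, and for subadditive costs, ex-ante EF is incompatible with ex-post EF$k$ for some $k=\Omega(\sqrt{n/\log n})$. If $n$ is a prime power, then $k=O(\sqrt{n\log n})$ is achievable for all monotone costs.}
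\smallskip

In the hard instance, somebody has to exceed a common capacity. The EF$k$ constraints let most agents do so only with bundles whose subsets they find cheap, and the costs make exactly those bundles more expensive for their owners. As a result, every EF$k$ allocation has a larger social cost than a random reassignment of its own bundles. No lottery over such allocations is envy-free.

The obstacle is that EF$k$ changes only the envious agent's bundle. The notion \EFoo{} of Barman and Krishnamurthy~\cite{BK}, adapted to chores by Br\^anzei and Sandomirskiy~\cite{BS}, allows one item to change on each side. We show that this is enough in full generality.

\smallskip\noindent
{\bf Result 3} (Theorem~\ref{thm:ef11}){\bf.}
{\em For every number of agents and all monotone costs, some lottery over at most $n$ allocations is ex-ante EF and ex-post \EFoo. The same holds for goods with monotone valuations.}
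\smallskip

Our positive results are existence theorems, and we do not give efficient algorithms. The negative results concern chores. For monotone goods, we do not settle whether ex-ante EF and ex-post EF1 are compatible.

\subsection{Other Related Works}

For additive goods with unequal weights, Aziz, Ganguly and Micha~\cite{AGM} and Hoefer, Schmalhofer and Varricchio~\cite{HSV} combine ex-ante weighted EF with ex-post weighted envy-freeness up to one transfer. Lin et al.~\cite{LLTZ} extend this to additive mixtures of goods and chores. There, a two-sided relaxation is needed because of the weights. Here it is needed even with equal weights.

The proof of Theorem~\ref{thm:upper} follows the method of Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} and of Dupr\'e la Tour and Fujii~\cite{DF} for non-additive discrepancy: equalize multilinear extensions topologically, then round at random. In particular,~\cite{HMMS} obtains consensus halving up to $O(\sqrt{n\log n})$ goods for monotone valuations. We claim no novelty for this method, and include a proof of the version we need. Discrepancy lower bounds have been used to rule out EF$k$ when groups of agents share bundles~\cite{MS}. In our setting each agent has her own bundle, EF1 allocations exist, and the obstruction appears only in expectation.

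Theorem~\ref{thm:ef11} rests on connected envy-free division of an interval~\cite{Stromquist,Su}. Deterministic roundings of such divisions are developed in~\cite{Bilo,Igarashi,SunLi,DI}. We use a random rounding that keeps envy-freeness exact in expectation.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ with $n\ge2$, and let $M$ be a set of $m\ge1$ chores. Agent $i$ has a cost function $c_i:2^M\to\bR_{\ge0}$ with $c_i(\emptyset)=0$. All cost functions are \emph{monotone}: $c_i(S)\le c_i(T)$ for $S\subseteq T$. We write $S+e$ for $S\cup\{e\}$. A function $c$ is \emph{submodular} if $c(S+e)-c(S)\ge c(T+e)-c(T)$ whenever $S\subseteq T$ and $e\notin T$, and \emph{supermodular} if the reverse inequality always holds. It is \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T$. Supermodular costs model increasing marginal burden, the counterpart of diminishing returns for goods.

An \emph{allocation} is a partition of all of $M$ into $n$ possibly empty bundles, one for each agent. A \emph{lottery} is a distribution over allocations. It has a property \emph{ex post} if every allocation in its support has that property.

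\begin{definition}[Ex-ante EF]
For $\alpha\ge1$, a lottery is \emph{ex-ante $\alpha$-EF} if $\E[c_i(X_i)]\le\alpha\cdot\E[c_i(X_j)]$ for all $i,j\in N$. When $\alpha=1$ it is \emph{ex-ante EF}.
\end{definition}

\begin{definition}[EF$k$ and \EFoo]
An allocation is \emph{EF$k$} if for all $i,j\in N$ there is $R\subseteq X_i$ with $|R|\le k$ and $c_i(X_i\setminus R)\le c_i(X_j)$. It is \EFoo{} if for all $i,j\in N$ there are $R,B\subseteq M$ with $|R|,|B|\le1$ and
\[
c_i(X_i\setminus R)\le c_i(X_j\cup B).
\]
For goods with monotone valuations $v_i$, where $v_i(\emptyset)=0$, the set $R$ is removed from $X_j$, and the inequalities are $v_i(X_i)\ge v_i(X_j\setminus R)$ and $v_i(X_i\cup B)\ge v_i(X_j\setminus R)$, respectively.
\end{definition}

In the weighted versions, the cost of each bundle is divided by the weight of its owner. The next example, in the spirit of one for goods by Chakraborty et al.~\cite{CISZ}, explains why we take equal weights.

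\begin{example}\label{ex:weights}
Let $w_1=1/3$, $w_2=2/3$ and $m=6k+1$, with submodular costs $c_1(S)=\min\{|S|,1\}$ and $c_2(S)=|S|$. Allow each agent to remove $k$ chores from her bundle and add $k$ to the other. Agent $1$ is satisfied only if she can empty her bundle, so $|X_1|\le k$. Agent $2$ then still envies, since $(4k+1)/w_2>2k/w_1$.
\end{example}

Our impossibility proofs use the \emph{total envy} of an allocation,
\begin{equation}\label{eq:phi}
\Phi(\bX)=\sum_{i,j\in N}\bigl(c_i(X_i)-c_i(X_j)\bigr)=\sum_{j\in N}\Bigl(n\cdot c_j(X_j)-\sum_{i\in N}c_i(X_j)\Bigr).
\end{equation}
We call the $j$-th term of the last sum the \emph{contribution} of $X_j$. Adding the same set function to all cost functions changes no contribution.

\begin{lemma}\label{lem:phi}
If $\Phi(\bX)>0$ for every EF$k$ allocation $\bX$, then no lottery is ex-ante EF and ex-post EF$k$.
\end{lemma}
\begin{proof}
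Summing the ex-ante EF inequalities over all $i,j$ gives $\E[\Phi(\bX)]\le0$.
\end{proof}

\begin{lemma}\label{lem:double}
If $c\ge0$ and $c(T)\ge2c(S)$ whenever $S\subsetneq T$, then $c$ is monotone and supermodular.
\end{lemma}
\begin{proof}
Monotonicity is immediate. For $S\subsetneq T$ and $e\notin T$,
\[
c(T+e)-c(T)\ge c(T+e)/2\ge c(S+e)\ge c(S+e)-c(S).\qedhere
\]
\end{proof}

\section{Ex-ante EF and Ex-post EF1}

In this section we give small instances that show the source of the conflict. Whether EF1 lets an agent hold a bundle depends on the costs of its proper subsets, while her expected cost depends on the bundle itself. Without additivity, these can point in opposite directions.

\begin{theorem}\label{thm:ef1}
Let $n\ge3$ and $m=n+1$.
\begin{enumerate}
\item For every $\epsilon>0$ there are submodular costs with $\bigl|c_i(S)-|S|\bigr|\le\epsilon$ for all $i$ and $S$, such that no lottery is ex-ante EF and ex-post EF1.
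\item For every $1\le\alpha<n-1$ there are supermodular costs such that no lottery is ex-ante $\alpha$-EF and ex-post EF1.
\end{enumerate}
\end{theorem}

Both instances have chores $e_0,e_1,\ldots,e_n$, and share the following structure.

\begin{lemma}\label{lem:pair}
Suppose that for each agent $i$, bundles with fewer chores cost strictly less, and $e_i$ is her unique cheapest chore. Then in every EF1 allocation one agent $j$ holds two chores, including $e_j$, and every other agent holds one.
\end{lemma}
\begin{proof}
EF1 forces bundle sizes to differ by at most one, so they are $2,1,\ldots,1$. If the owner $j$ of the pair does not hold $e_j$, then $\{e_j\}$ is another agent's bundle. It is cheaper for $j$ than either of her own chores, which violates EF1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef1}]
For part 1, let $c_i(S)=|S|-4\delta|S|^2+\pi_i(S)$, where
\[
\pi_i(S)=\begin{cases}-\delta/n^2&\text{if }S=\{e_i\},\\ \delta&\text{if }|S|=2\text{ and }e_i\in S,\\ 0&\text{otherwise.}\end{cases}
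\]
For small $\delta>0$ the costs are within $\epsilon$ of $|S|$ and satisfy the hypothesis of Lemma~\ref{lem:pair}. They are submodular because, for distinct $e,f\notin S$,
\[
c_i(S+e+f)-c_i(S+e)-c_i(S+f)+c_i(S)\le-8\delta+4\delta<0.
\]
Consider an EF1 allocation. Only the terms $\pi_i$ matter in~\eqref{eq:phi}. The pair carries the surcharge $\delta$ for its owner and for at most one other agent, so it contributes at least $(n-2)\delta\ge\delta$. Each of the $n-1$ singletons contributes at least $-\delta/n$. Hence $\Phi>0$, and Lemma~\ref{lem:phi} applies.

For part 2, fix $H\ge4$. For agent $i$, let $\{e_i\}$ cost $1$ and every other singleton cost $2$. Let a pair cost $H$ if it contains $e_i$, and $4$ otherwise. Let every larger bundle $S$ cost $2^{|S|}H$. Lemmas~\ref{lem:double} and~\ref{lem:pair} apply, so every EF1 allocation satisfies
\[
\sum_i c_i(X_i)\ge H\qquad\text{and}\qquad\sum_{i\ne j}c_i(X_j)\le H+4n^2.
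\]
Summing the ex-ante $\alpha$-EF inequalities over $i\neq j$ gives $(n-1)H\le\alpha(H+4n^2)$, which fails for large $H$.
\end{proof}

\section{Ex-ante EF and Ex-post EF$k$}

In this section we ask how many chores must be removed ex post if the lottery is to be envy-free ex ante. We prove the following two bounds.

\begin{theorem}\label{thm:lower}
Let $k=\bigl\lfloor\frac1{1000}\sqrt{n/\ln n}\bigr\rfloor$ and suppose that $k\ge1$. There is an instance with $n$ agents, fewer than $n^2$ chores and supermodular costs in which no lottery is ex-ante EF and ex-post EF$k$. There is also such an instance with subadditive costs.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $n$ is a prime power, then every instance with monotone costs has a lottery that is ex-ante EF and ex-post EF$k$ for $k=\lfloor8\sqrt{n\ln n}\rfloor+2$. The same holds for goods with monotone valuations.
\end{theorem}

\subsection{The Hard Instance}

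Take $k$ as in Theorem~\ref{thm:lower}, and set
\[
q=100k^2\qquad\text{and}\qquad m=nq+1.
\]
Since $k\ge1$, we have $n\ge10^6$, $q\le n/(10^4\ln n)$ and $m+1\le n^2$. We think of $q$ as a capacity. A bundle is \emph{light} if it has at most $q$ chores, and \emph{heavy} otherwise.

Each agent $i$ has a set $A_i\subseteq M$ of chores that she particularly dislikes.

\begin{definition}[Marked Bundles]
A bundle $S$ is \emph{marked} for agent $i$ if $|S\cap A_i|\ge q/2+k$, and \emph{deeply marked} for her if $|S\cap A_i|\ge q/2+2k$.
\end{definition}

A deeply marked bundle is still marked after any $k$ chores are removed. We choose the sets $A_i$ so that every heavy bundle is deeply marked for many agents, while few agents find all the light bundles of an allocation marked.

\begin{lemma}\label{lem:sets}
There are sets $A_1,\ldots,A_n\subseteq M$ with the following properties.
\begin{enumerate}
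\item Every heavy bundle is deeply marked for at least $n/4$ agents.
\item For any four pairwise disjoint light bundles, fewer than $n/8$ agents find all four marked.
\item Let $1\le h\le n/2$ be an integer, and let $L\subseteq M$ satisfy $|L|\le(n-h)q$ and $|M\setminus L|\le2hq$. Then fewer than $h/4$ agents $i$ have $|L\cap A_i|\ge(n-h)(q/2+k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each chore in each $A_i$ independently with probability $1/2$. For every integer $a\ge1$, the number of bundles with at most $aq$ chores is at most
\begin{equation}\label{eq:count}
(m+1)^{aq}\le n^{2aq}\le e^{an/5000}.
\end{equation}

For property 1, it suffices to treat bundles $S$ with exactly $q$ chores, since supersets of deeply marked bundles are deeply marked. The binomial variable $|S\cap A_i|$ is at least $q/2$ with probability at least $1/2$, and takes each value with probability at most $1/\sqrt q=1/(10k)$. So $S$ is deeply marked for $i$ with probability at least $1/2-2k/(10k)=0.3$, independently over the agents. By Hoeffding's inequality, it is deeply marked for fewer than $n/4$ agents with probability at most $e^{-n/200}$. By~\eqref{eq:count}, property 1 fails with probability at most $e^{n/5000-n/200}$.

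For property 2, a light bundle is marked for $i$ with probability at most $1/2$, so four disjoint ones are all marked with probability at most $1/16$. By Hoeffding's inequality, this happens for at least $n/8$ agents with probability at most $e^{-n/128}$. Hence property 2 fails with probability at most $e^{4n/5000-n/128}$.

For property 3, fix $h$ and $L$, and put $\ell=n-h\ge n/2$ and $b=\lceil h/4\rceil$. The variable $|L\cap A_i|$ is stochastically dominated by a binomial variable with $\ell q$ fair trials, so
\[
\Pr\bigl[\,|L\cap A_i|\ge\ell q/2+\ell k\,\bigr]\le\exp\Bigl(-\frac{2\ell^2k^2}{\ell q}\Bigr)=e^{-\ell/50}\le e^{-n/100}.
\]
This event occurs for at least $b$ agents with probability at most $n^be^{-bn/100}$. The set $L$ is determined by its complement, which has at most $2hq\le8bq$ chores. By~\eqref{eq:count}, property 3 fails for this $h$ with probability at most
\[
\bigl(n\cdot e^{8n/5000-n/100}\bigr)^b\le n\cdot e^{-n/200}.
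\]
There are fewer than $n$ values of $h$. As $n\ge10^6$, all the failure probabilities sum to less than $1$.
\end{proof}

\paragraph{The Cost Functions.}
Fix sets as in Lemma~\ref{lem:sets}, and let $W=5n\cdot4^q$. Set $c_i(\emptyset)=0$, and for $S\ne\emptyset$ define
\begin{equation}\label{eq:cost}
c_i(S)=\begin{cases}
2^{|S|}&\text{if $S$ is light and not marked for $i$},\\
2^{q+|S|}&\text{if $S$ is light and marked for $i$},\\
W\cdot4^{|S|}&\text{if $S$ is heavy and not deeply marked for $i$},\\
W\cdot(4^{|S|}-1)&\text{if $S$ is heavy and deeply marked for $i$}.
\end{cases}
\end{equation}
For each agent the bundles fall into three strictly ordered tiers. Unmarked light bundles cost at most $2^q$, marked light bundles cost between $2^{q+1}$ and $4^q$, and heavy bundles cost more than $4^q$. Within the top tier the role of the marks is reversed, as a deep mark earns a discount of $W$.

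\begin{lemma}\label{lem:super}
The cost functions in~\eqref{eq:cost} are monotone and supermodular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:double}, it suffices to show $c_i(T)\ge2c_i(S)$ for $\emptyset\ne S\subsetneq T$. If both are light, this holds because $T$ is larger, and is marked whenever $S$ is. If only $T$ is heavy, then $c_i(T)\ge W\ge2\cdot4^q$. If both are heavy, use $4^{|S|+1}-1\ge2\cdot4^{|S|}$.
\end{proof}

\subsection{Properties of EF$k$ Allocations}

Fix an EF$k$ allocation $\bX$ of this instance, and let $h$ be its number of heavy bundles. Call agent $j$ \emph{discounted} if $X_j$ is heavy and deeply marked for $j$. By property 1 of Lemma~\ref{lem:sets}, a random reassignment of the bundles would produce at least $h/4$ discounted agents in expectation. We show that $\bX$ has fewer.

\begin{lemma}\label{lem:structure}
The allocation has at least one heavy bundle and at least four light bundles. Every heavy bundle has at most $2q$ chores. If agent $j$ is discounted, then every light bundle of $\bX$ is marked for $j$.
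\end{lemma}
\begin{proof}
There is a heavy bundle because $m>nq$. Since $n>3q+4$, we have $(n-3)(q+1)>m$, so at most $n-4$ bundles are heavy.

Let $X_j$ be heavy and $X_l$ light. By EF$k$ there is $R\subseteq X_j$ with $|R|\le k$ and $c_j(X_j\setminus R)\le c_j(X_l)$. Then $X_j\setminus R$ must be light, so $|X_j|\le q+k\le2q$. If $j$ is discounted, then $X_j\setminus R$ is also marked for her. It therefore costs her more than every unmarked light bundle, so $X_l$ is marked for her.
\end{proof}

\begin{lemma}\label{lem:few}
Fewer than $h/4$ agents are discounted.
\end{lemma}
\begin{proof}
If $h\ge n/2$, choose any four light bundles of $\bX$. Every discounted agent finds all four marked, so by property 2 there are fewer than $n/8\le h/4$ such agents.

If $h<n/2$, let $L$ be the union of the $n-h$ light bundles. Then $|L|\le(n-h)q$, and $|M\setminus L|\le2hq$ by Lemma~\ref{lem:structure}. Every discounted agent $j$ has $|L\cap A_j|\ge(n-h)(q/2+k)$. The claim follows from property 3.
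\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be the number of discounted agents. By Lemma~\ref{lem:few}, the integer $h-4d$ is at least $1$. The contribution of a heavy bundle $X_j$ to~\eqref{eq:phi} is
\[
W\cdot\bigl|\{i: X_j\text{ is deeply marked for }i\}\bigr|-Wn\cdot\mathbf 1[j\text{ is discounted}].
\]
By property 1, the heavy bundles together contribute at least $Wn(h/4-d)\ge Wn/4$. Each light bundle contributes at least $-n\cdot4^q$. Therefore
\[
\Phi(\bX)\ge\frac{Wn}{4}-n^2\cdot4^q>0.
\]
This holds for every EF$k$ allocation, so Lemmas~\ref{lem:phi} and~\ref{lem:super} prove the supermodular case.

For the subadditive case, add $C=\max_i c_i(M)$ to every agent's cost for every nonempty bundle. All nonempty bundles then cost between $C$ and $2C$, so the costs are subadditive. No comparison between bundles changes, and neither does $\Phi$.
\end{proof}

\paragraph{Remark: Payments.}
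No EF$k$ allocation of these instances can be made envy-free with money either. If payments $p_i$ satisfied $c_i(X_i)-p_i\le c_i(X_j)-p_j$ for all $i,j$, then summing would give $\Phi(\bX)\le0$.

\subsection{A Nearly Matching Upper Bound}

To prove Theorem~\ref{thm:upper}, we find one partition that is EF$k$ however its bundles are assigned. We use the following result, which underlies the topological Tverberg theorem for prime powers.

\begin{theorem}[\"Ozaydin~\cite{Ozaydin}, Volovikov~\cite{Volovikov}]\label{thm:top}
Let $n$ be a prime power, $d\ge1$ and $r=d(n-1)$. Let $K$ be the join of $r+1$ copies of the discrete set $\{1,\ldots,n\}$. Suppose that $F=(F_1,\ldots,F_n):K\to(\bR^d)^n$ is continuous and equivariant under permutations of $\{1,\ldots,n\}$. Then $F_1=\cdots=F_n$ at some point of $K$.
\end{theorem}

A point of $K$ consists of numbers $\lambda_0,\ldots,\lambda_r\ge0$ summing to $1$, together with a label in $\{1,\ldots,n\}$ for each positive $\lambda_a$. Permutations act on the labels.

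\paragraph{Depth.}
Fix an agent $i$. List all bundles as $S_1,\ldots,S_T$, where $T=2^m$, in nondecreasing order of $c_i$, with smaller bundles first among ties. Every bundle comes after all its proper subsets. Let $d_{i,t}(S)$ be the least number of chores whose removal from $S$ leaves one of $S_1,\ldots,S_t$. It has the following properties.
\begin{itemize}
\item[(a)] $d_{i,1}(S)=|S|$ and $d_{i,T}(S)=0$.
\item[(b)] $d_{i,t}(S)\le d_{i,t}(S+e)\le d_{i,t}(S)+1$, since $\{S_1,\ldots,S_t\}$ is closed under taking subsets.
\item[(c)] $d_{i,t+1}(S)\le d_{i,t}(S)\le d_{i,t+1}(S)+1$, since removing any chore from $S_{t+1}$ gives an earlier bundle.
\item[(d)] If $d_{i,t}(S')>0$, then one can remove $d_{i,t}(S)$ chores from $S$ so that it costs at most $c_i(S')$.
\end{itemize}
For $x\in[0,1]^M$, let $D_{i,t}(x)=\E[d_{i,t}(S)]$, where $S$ contains each chore $e$ independently with probability $x_e$. Put $s=4\sqrt{n\ln n}$, and define the continuous functions
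\[
\varphi_i(x)=\sum_{t=1}^T\min\bigl\{1,\max\{0,D_{i,t}(x)-s\}\bigr\},\qquad V(x)=\sum_{e\in M}x_e(1-x_e).
\]
The function $\varphi_i$ locates a position in the list at which the expected depth is about $s$.

\begin{claim}\label{claim:depth}
If $\varphi_i(x)=0$, then $D_{i,1}(x)\le s$. Otherwise $t=\lceil\varphi_i(x)\rceil$ satisfies $s<D_{i,t}(x)<s+2$.
\end{claim}
\begin{proof}
The first statement is immediate. By (a) and (c), the terms of $\varphi_i(x)$ lie in $[0,1]$, are nonincreasing, and end with $0$. In particular $t<T$. If $D_{i,t}(x)\le s$, then at most $t-1$ terms are nonzero and $\varphi_i(x)\le t-1$. If $D_{i,t}(x)\ge s+2$, then $D_{i,t+1}(x)\ge s+1$ by (c), and $\varphi_i(x)\ge t+1$. Both contradict the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $d=n+1$, so that $r=n^2-1$. Identify chore $e\in\{1,\ldots,m\}$ with the interval $[e-1,e]$. A point of $K$ cuts $[0,m]$ into consecutive labelled intervals of lengths $m\lambda_0,\ldots,m\lambda_r$. Let $x^j_e$ be the length of the part of chore $e$ with label $j$. Apply Theorem~\ref{thm:top} to
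\[
F_j=\bigl(\varphi_1(x^j),\ldots,\varphi_n(x^j),V(x^j)\bigr).
\]
We obtain a point at which none of these coordinates depends on $j$. At most $r$ chores are split, and each adds at most $1$ to $\sum_jV(x^j)$. Hence $V(x^j)\le r/n<n$ for every $j$. (Using an extra coordinate in this way is the constraint method of~\cite{BFZ}.) For each agent put $t_i=\max\{1,\lceil\varphi_i(x^j)\rceil\}$, which does not depend on $j$.

Independently place each chore $e$ in the bundle $Y_j$ with probability $x^j_e$. Fix $i$ and $j$, and reveal one chore at a time whether it lies in $Y_j$. By (b), the Doob martingale of $d_{i,t_i}(Y_j)$ has increments of absolute value at most $1$, and the increment for chore $e$ has conditional variance at most $x^j_e(1-x^j_e)$. Freedman's inequality~\cite{Freedman} and $s\le3n$ give
\[
\Pr\bigl[\,|d_{i,t_i}(Y_j)-D_{i,t_i}(x^j)|\ge s\,\bigr]\le2\exp\Bigl(-\frac{s^2}{2n+2s/3}\Bigr)\le\frac{2}{n^4}.
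\]
So there is a partition $(Y_1,\ldots,Y_n)$ for which all $n^2$ deviations are below $s$.

Consider an agent $i$ and apply Claim~\ref{claim:depth}. If $\varphi_i(x^j)=0$, then every bundle has fewer than $2s$ chores by (a), and can be emptied. Otherwise $0<d_{i,t_i}(Y_j)<2s+2$ for all $j$, and (d) applies. In both cases, for all $j,j'$, one can remove at most $k$ chores from $Y_j$ so that it costs $i$ at most $c_i(Y_{j'})$. Thus every assignment of these bundles is EF$k$, and a uniformly random assignment is ex-ante EF. For goods, run the same argument with $v_i$ in place of $c_i$.
\end{proof}

\section{Ex-ante EF and Ex-post \texorpdfstring{\EFoo}{EF11}}

In the hard instance, one extra chore can turn a light bundle into a heavy one. This matters a great deal in expectation, but EF$k$ never considers adding a chore to the envied bundle. In this section we show that allowing one such addition is always enough.

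\begin{theorem}\label{thm:ef11}
Every instance with monotone costs has a lottery over at most $n$ allocations that is ex-ante EF and ex-post \EFoo. Given any linear order of the chores, all bundles in the support can be taken to be intervals of that order. The same holds for goods with monotone valuations.
\end{theorem}

\paragraph{The Lottery.}
Number the chores $1,\ldots,m$ in the given order. Draw one offset $\theta$ uniformly from $[0,1)$ and place chore $e$ at the point $e-\theta$. The \emph{piece} $(a,b]$, where $0\le a\le b\le m$, then contains the bundle
\[
B_\theta(a,b)=\{e\in M:\lfloor a+\theta\rfloor<e\le\lfloor b+\theta\rfloor\}.
\]
Cuts $0=y_0\le y_1\le\cdots\le y_n=m$ thus define a random partition of $M$. Each of the $n-1$ inner values $\lfloor y_j+\theta\rfloor$ changes at most once as $\theta$ grows, so at most $n$ partitions occur. Because both ends of a piece use the same offset, its outcomes are close to one another.

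\begin{lemma}\label{lem:close}
For every piece $(a,b]$ and all $\theta,\theta'\in[0,1)$, we have $|B_\theta(a,b)\setminus B_{\theta'}(a,b)|\le1$.
\end{lemma}
\begin{proof}
When the offset increases, each of the two floors increases by $0$ or $1$. So the bundle loses at most one chore, at its left end, and gains at most one, at its right end.
\end{proof}

Let $f_i(a,b)=\E[c_i(B_\theta(a,b))]$ be the expected cost of a piece. It is nonnegative and vanishes when $a=b$. It is continuous, since moving an endpoint by $\epsilon$ changes the bundle with probability at most $\epsilon$. The next lemma is a form of the classical theorem on connected envy-free division~\cite{Stromquist,Su}. We include a short proof that allows ties with empty pieces.

\begin{lemma}\label{lem:cake}
There are cuts and a one-to-one assignment of the $n$ pieces to the agents such that each agent $i$ receives a piece minimizing $f_i$. The same is true with ``maximizing'' in place of ``minimizing''.
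\end{lemma}
\begin{proof}
Describe the cuts by the vector $z$ of piece lengths, which ranges over a simplex. Let $\mathcal Q(z)$ be the set of row-stochastic $n\times n$ matrices $Q$ such that $Q_{ij}>0$ only if piece $j$ minimizes $f_i$. Call $\sum_iQ_{ij}$ the \emph{demand} for piece $j$. The demands average to $1$. Let $\mathcal Z(Q)$ be the set of length vectors supported on pieces of maximum demand. Both correspondences have closed graphs and nonempty convex values. By Kakutani's theorem, there are $z\in\mathcal Z(Q)$ and $Q\in\mathcal Q(z)$.

Every piece of positive length has demand at least $1$, and each agent supplies a total demand of $1$. By Hall's theorem, these pieces can be matched to distinct agents for whom they are optimal. The remaining agents take the pieces of length zero, which cost nothing.

For maximization, define $\mathcal Q$ by maximizers and $\mathcal Z$ by minimum demand. At a fixed point, every piece of positive length has demand at most $1$. An agent who values some piece positively demands only such pieces, so Hall's theorem matches all these agents to optimal pieces. The other agents value every piece at zero and take the rest.
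\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef11}]
Take the cuts and the assignment from Lemma~\ref{lem:cake}, and let $X_i(\theta)$ be the bundle in agent $i$'s piece. The resulting lottery is ex-ante EF by the definition of $f_i$.

Fix $i,j\in N$. Since $\E[c_i(X_i(\theta))-c_i(X_j(\theta))]\le0$, there is an offset $\theta^*$ with $c_i(X_i(\theta^*))\le c_i(X_j(\theta^*))$. For any offset $\theta$, put
\[
R=X_i(\theta)\setminus X_i(\theta^*)\qquad\text{and}\qquad B=X_j(\theta^*)\setminus X_j(\theta).
\]
Both sets have at most one element by Lemma~\ref{lem:close}. Monotonicity gives
\[
c_i\bigl(X_i(\theta)\setminus R\bigr)\le c_i\bigl(X_i(\theta^*)\bigr)\le c_i\bigl(X_j(\theta^*)\bigr)\le c_i\bigl(X_j(\theta)\cup B\bigr),
\]
so every outcome is \EFoo.

For goods, define $f_i$ from $v_i$ and use the maximizing version of Lemma~\ref{lem:cake}. Choose $\theta^*$ with $v_i(X_i(\theta^*))\ge v_i(X_j(\theta^*))$, and take $B=X_i(\theta^*)\setminus X_i(\theta)$ and $R=X_j(\theta)\setminus X_j(\theta^*)$.
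\end{proof}

\section{Conclusion}

We have shown that best-of-both-worlds envy-freeness for chores depends on additivity. With monotone costs, exact ex-ante EF can force ex-post envy of about $\sqrt n$ chores when only the envious agent's bundle may be changed. One chore on each side always suffices.

Several questions remain. The main one is whether ex-ante EF and ex-post EF1 are compatible for monotone goods. Our constructions do not carry over, because EF1 for goods changes the envied bundle. For chores, our two bounds differ by a factor of $O(\log n)$, and we have no upper bound independent of $m$ when $n$ is not a prime power. For submodular costs we have excluded only EF1, and EF2 may be achievable. Finally, it would be useful to compute an ex-ante EF and ex-post \EFoo{} lottery with polynomially many cost queries.

\begin{thebibliography}{99}\small

\bibitem{AFSV} H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. \emph{Operations Research}, 2024.

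\bibitem{AGM} H.~Aziz, A.~Ganguly, and E.~Micha. Best of both worlds fairness under entitlements. In \emph{AAMAS}, 2023.

\bibitem{BK} S.~Barman and S.~K. Krishnamurthy. On the proximity of markets with integral equilibria. In \emph{AAAI}, 2019.

\bibitem{BSV} U.~Bhaskar, A.~R. Sricharan, and R.~Vaish. On approximate envy-freeness for indivisible chores and mixed resources. In \emph{APPROX}, 2021.

\bibitem{Bilo} V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker. Almost envy-free allocations with connected bundles. \emph{Games and Economic Behavior}, 2022.

\bibitem{BFZ} P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler. Tverberg plus constraints. \emph{Bulletin of the London Mathematical Society}, 2014.

\bibitem{BS} S.~Br\^anzei and F.~Sandomirskiy. Algorithms for competitive division of chores. \emph{Mathematics of Operations Research}, 2024.

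\bibitem{CISZ} M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick. Weighted envy-freeness in indivisible item allocation. \emph{ACM Transactions on Economics and Computation}, 2021.

\bibitem{DF} M.~Dupr\'e la Tour and K.~Fujii. Discrepancy and fair division for non-additive valuations. Preprint, 2025.

\bibitem{DI} M.~Dupr\'e la Tour and A.~Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340, 2026.

\bibitem{FMNP} M.~Feldman, S.~Mauras, V.~V. Narayan, and T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. In \emph{EC}, 2024.

\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 1975.

\bibitem{HSV} M.~Hoefer, M.~Schmalhofer, and G.~Varricchio. Best of both worlds: Agents with entitlements. In \emph{AAMAS}, 2023.

\bibitem{HMMS} A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong. Discrepancy beyond additive functions with applications to fair division. In \emph{ITCS}, 2026.

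\bibitem{Igarashi} A.~Igarashi. How to cut a discrete cake fairly. In \emph{AAAI}, 2023.

\bibitem{LLTZ} Z.~Lin, S.~Liu, B.~Tao, and S.~Zhou. Almost envy-freeness for additive mixed manna with entitlements: Deterministic and randomized guarantees. arXiv:2609.02724, 2026.

\bibitem{LMMS} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem{Mahara} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026. arXiv:2507.09544.

\bibitem{MS} P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoretical Computer Science}, 2022.

\bibitem{Ozaydin} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, University of Wisconsin--Madison, 1987.

\bibitem{Stromquist} W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 1980.

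\bibitem{Su} F.~E. Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 1999.

\bibitem{SunLi} A.~Sun and B.~Li. Connected EF1 allocations exist in discrete chore cutting. arXiv:2609.32545, 2026.

\bibitem{Teh} N.~Teh. Weighted fair division of indivisible mixed manna. arXiv:2609.01580, 2026.

\bibitem{Volovikov} A.~Yu. Volovikov. On a topological generalization of the Tverberg theorem. \emph{Mathematical Notes}, 1996.

\bibitem{WZZ} X.~Wu, C.~Zhang, and S.~Zhou. Weighted EF1 allocations for indivisible chores. In \emph{EC}, 2023.

\end{thebibliography}

\end{document}
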